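\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{innertheorem}{Theorem}
\newenvironment{theoremA}[1]{\renewcommand\theinnertheorem{#1}\innertheorem}{\endinnertheorem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\SDP}{\textup{\textsf{SDP}}}
\newcommand{\Comp}{\textup{\textsf{Comp}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the complexity of positive matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
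We determine the complexity of the positive semidefinite matrix completion problem up to polynomial time equivalence: it is exactly as hard as exact semidefinite feasibility. For block matrices patterned on a fixed graph, we prove that the problem is solvable in polynomial time if the graph is 2-chordal, and is equivalent to semidefinite feasibility otherwise. As consequences, we obtain the same equivalence for Euclidean distance matrix completion, for deciding whether the Lov\'asz number of a graph is at most $3$, and for the exact value of the Goemans--Williamson relaxation of an unweighted graph.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the diagonal of a symmetric matrix is prescribed, together with the entries indexed by the edges of a graph $G$. The \textit{positive matrix completion problem} is to decide whether the remaining entries can be chosen so that the matrix is positive semidefinite. For chordal $G$ it is enough to inspect the fully specified principal submatrices \cite{Grone84}. For general graphs and rational data, the complexity of the problem is a long-standing question. Laurent \cite{Laurent00} pointed out that neither this problem nor its analogue for Euclidean distances is known to belong to NP. She gave polynomial time algorithms for graphs which become chordal after adding a bounded number of edges, and for a class containing the wheels of fixed length. With a rank constraint the problem is NP-hard \cite{ELV}. Without one, it is known that completions can be highly degenerate \cite{Tanigawa}, but we know of no earlier hardness theorem.

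Completion is a special case of the exact feasibility problem for semidefinite programs, which we denote by $\SDP$. Its constraints merely fix individual entries, so one might hope that it is easier than the general case. We show that it is not, and we locate the patterns at which the difficulty begins. Call a problem \textit{$\SDP$-complete} if it is equivalent to $\SDP$ under polynomial time many-one reductions. For a fixed graph $G$, let $\Comp(G)$ be the completion problem for block matrices with pattern $G$, where the sizes of the blocks are part of the input. Our main result is the following dichotomy.

\begin{theoremA}{A}\label{thm:A}
The positive matrix completion problem is $\SDP$-complete. More precisely, $\Comp(G)$ is solvable in polynomial time if $G$ is 2-chordal (in the sense of \cite{McCullough93}), and is $\SDP$-complete for every other graph $G$.
\end{theoremA}

We do not decide whether $\SDP$ itself belongs to P or to NP. Theorem \ref{thm:A} shows that the corresponding questions for completion have the same answers as those for $\SDP$. For example, a polynomial time algorithm for block $5$-cycles would decide every semidefinite program. By a theorem of Tarasov and Vyalyi \cite{TV}, it would also compare numbers given by arithmetic circuits.

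Our approach comes from operator algebras. Dor-On and Russell \cite{DR} proved that the operator system of a graph is C*-nuclear exactly when the graph is 2-chordal. They handle the $4$-cycle by observing that a separating functional gives rise to just two symmetries, which generate an amenable group. They exclude the forbidden subgraphs by encoding Kavruk's $(2,3)$-Riesz interpolation problem \cite{Kavruk} in a partial matrix, and then using that interpolation fails in non-injective von Neumann algebras. For scalar matrices this obstruction disappears. We show that the same two mechanisms nevertheless govern computational complexity. The first yields an algorithm, which applies to graphs arbitrarily far from being chordal.

\begin{theoremA}{B}\label{thm:B}
There is a polynomial time algorithm which, given a 2-chordal graph and a rational partial matrix on it, decides whether a positive completion exists.
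\end{theoremA}

For the second mechanism we need a computational substitute for non-injectivity. This is the main new ingredient of the paper.

\begin{theoremA}{C}\label{thm:C}
Given rational symmetric matrices $X_1,X_2,Y_1,Y_2,Y_3$, it is $\SDP$-complete to decide whether some symmetric matrix $W$ satisfies $X_1,X_2\leq W\leq Y_1,Y_2,Y_3$.
\end{theoremA}

Two difficulties arise in the proof. Interpolation offers only curved constraints, so we imitate linear inequalities at a doubly exponentially small scale. It also offers only five constraints, so we pass to a dual problem and compress it inside the group $\mathbb Z_2*\mathbb Z_3$. Rational versions of the constructions in \cite{DR} then give the following.

\begin{theoremA}{D}\label{thm:D}
If $G$ is one of the forbidden subgraphs for 2-chordality, then $\Comp(G)$ is $\SDP$-complete.
\end{theoremA}

Finally, we remove the numerical data from the problem altogether. The Lov\'asz number $\vartheta$ \cite{Lovasz} and the Goemans--Williamson relaxation of the maximum cut \cite{GW} can be approximated to any number of digits in polynomial time (see \cite{GLS}). Their exact values turn out to capture all of semidefinite programming.

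\begin{theoremA}{E}\label{thm:E}
Each of the following problems is $\SDP$-complete.
\begin{enumerate}
\item Given a graph and rational numbers $d_{xy}$ on its edges, decide whether there are points $p_x$ in some Euclidean space with $\|p_x-p_y\|^2=d_{xy}$ for every edge $xy$.
\item Given a graph $H$, decide whether $\vartheta(H)\leq 3$.
\item Given a graph with $m$ edges, decide whether there are unit vectors $v_x$ such that $\sum_{xy}\frac12(1-\ip{v_x}{v_y})\geq \frac34 m$, where the sum runs over the edges.
\end{enumerate}
\end{theoremA}

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:perm} shows how completion problems behave under graph operations, and Section \ref{sec:tame} proves Theorem \ref{thm:B}. Theorem \ref{thm:C} is proved in Section \ref{sec:riesz}. In Section \ref{sec:wild} we treat the forbidden subgraphs and finish the proof of Theorem \ref{thm:A}. Section \ref{sec:apps} contains the proof of Theorem \ref{thm:E}.

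\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and we write $x\simeq y$ if the vertices $x$ and $y$ are equal or adjacent. As usual, $K_n$, $C_n$ and $P_n$ are the complete graph, cycle and path on $n$ vertices, and $K_{2,3}$ and $K_{2,2,2}$ are complete multipartite graphs. We write $\overline G$ for the complement and $G+H$ for the join. Thus $W_4=K_1+C_4$ is the $4$-wheel, and $2K_1+P_4$ consists of a path on four vertices and two non-adjacent vertices joined to all of it. The \textit{clique blowup} $G^{(n)}$ is obtained by replacing each vertex with $n$ copies, where distinct copies of $x$ and $y$ are adjacent exactly when $x\simeq y$. A \textit{clique sum} glues two graphs along a common, possibly empty, clique.

A graph is \textit{2-chordal} if it has no induced subgraph in the family
\[
\mathcal F=\{K_{2,3},\ 2K_1+P_4,\ K_{2,2,2},\ \overline{C_6},\ \overline{P_6}\}\cup\{C_n:n\geq5\}.
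\]

\begin{theorem}[McCullough \cite{McCullough93}; see {\cite[Theorem 15]{Laurent01}} and {\cite[Theorem 2.1]{DR}}]\label{thm:mc}
A graph is 2-chordal if and only if it is an iterated clique sum of induced subgraphs of the graphs $W_4^{(n)}$, $n\geq1$.
\end{theorem}

Matrices are real unless we say otherwise, and $X\leq Y$ means that $Y-X$ is positive semidefinite. A \textit{partial matrix on $G$} consists of integers $n_x\geq0$ and $n_x\times n_y$ matrices $A_{xy}=A_{yx}^T$, defined whenever $x\simeq y$. It is \textit{completable} if these are blocks of a positive semidefinite matrix. Equivalently, it has a \textit{realization}: a family of linear maps $V_x$ from $\mathbb R^{n_x}$ into a Euclidean space such that $V_x^TV_y=A_{xy}$ whenever $x\simeq y$.

All inputs below are rational and written in binary. A \textit{reduction} is a polynomial time many-one reduction.

\begin{problem}[$\Comp$]
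Given a graph and a partial matrix on it with all $n_x=1$, decide whether it is completable.
\end{problem}

In $\Comp(G)$ the graph is fixed and the $n_x$ are arbitrary. Listing the entries of the blocks exhibits $\Comp(G)$ as a special case of $\Comp$.

\begin{problem}[$\SDP$]
Given symmetric matrices $A_0,\dots,A_m$, decide whether $A_0+\sum_i x_iA_i\geq0$ for some $x\in\mathbb R^m$.
\end{problem}

Linear equations and finite systems of linear matrix inequalities can be put in this form by taking direct sums. In particular $\Comp$ reduces to $\SDP$. We call a problem \textit{$\SDP$-hard} if $\SDP$ reduces to it. We use two general facts.

\begin{theorem}[Ramana \cite{Ramana}]\label{thm:ramana}
From an instance of $\SDP$ one can compute in polynomial time a second instance, which is feasible if and only if the first is infeasible.
\end{theorem}

\begin{theorem}[see \cite{PK}]\label{thm:radius}
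There is a polynomial $q$ such that every feasible instance of $\SDP$ of encoding length $L$ has a solution with $1+\|x\|_1\leq 2^{2^{q(L)}}$.
\end{theorem}

Theorem \ref{thm:radius} is also a case of the radius bound for semialgebraic sets in \cite{GV}, applied to the quadratic system $A_0+\sum_i x_iA_i=VV^T$.

\section{Permanence under graph operations}\label{sec:perm}

We begin with the standard gluing argument.

\begin{lemma}\label{lem:glue}
Suppose that two finite families of vectors, indexed by $I$ and $J$, have the same Gram matrix on $I\cap J$. Then there is a family indexed by $I\cup J$ which has the given Gram matrices on $I$ and on $J$. In particular, a partial matrix on a clique sum is completable if and only if its restrictions to the two summands are.
\end{lemma}

\begin{proof}
The vectors indexed by $I\cap J$ span isometric subspaces of the two ambient spaces. Identify these subspaces, and declare their orthogonal complements to be mutually orthogonal.
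\end{proof}

The next result is the counterpart of the permanence of C*-nuclearity under blowups and induced minors \cite[Section 3]{DR}. Two sets of vertices \textit{touch} if they contain vertices $x$ and $y$, respectively, with $x\simeq y$. A \textit{model} of $H$ in $G$ is a family of non-empty connected sets $B_h\subseteq V(G)$, for $h\in V(H)$, such that $B_h$ and $B_{h'}$ touch exactly when $h\simeq h'$. The sets need not be disjoint.

\begin{proposition}\label{prop:model}
If $H$ has a model in $G$, then $\Comp(H)$ reduces to $\Comp(G)$. This applies in particular when $H$ is an induced subgraph of $G$.
\end{proposition}

\begin{proof}
Let $(A_{hh'})$ be a partial matrix on $H$. For $x\simeq y$ in $G$, let $A'_{xy}$ be the block matrix $[A_{hh'}]$, where $h$ and $h'$ range over the vertices with $x\in B_h$ and $y\in B_{h'}$. These blocks are defined because $B_h$ and $B_{h'}$ touch. A realization $(V_h)$ of $A$ gives the realization $V_{x,h}=V_h$ of $A'$.

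Conversely, let $(V_{x,h})$ realize $A'$. If $x,y\in B_h$ are adjacent, then
\[
(V_{x,h}-V_{y,h})^T(V_{x,h}-V_{y,h})=A_{hh}-A_{hh}-A_{hh}+A_{hh}=0 .
\]
Since $B_h$ is connected, $V_h:=V_{x,h}$ does not depend on $x\in B_h$. If $h\simeq h'$, then $B_h$ and $B_{h'}$ touch, so $V_h^TV_{h'}=A_{hh'}$.
\end{proof}

\section{Polynomial time for 2-chordal graphs}\label{sec:tame}

In this section we first give a one-parameter test for the $4$-wheel, and then apply Theorem \ref{thm:mc}. The proof is a finite-dimensional form of the two-symmetry argument of \cite[Theorem 4.1]{DR}. The test is closely related to McCullough's bound on the ranks of extreme rays \cite{McCullough93}, through the duality of \cite{AHMR}.

Label the rim of $W_4$ cyclically by $0,1,2,3$, and label the hub by $4$. For $\tau\in\mathbb R$, put $c=\frac{1-\tau^2}{1+\tau^2}$ and $s=\frac{2\tau}{1+\tau^2}$, and let
\[
e_0=\begin{pmatrix}1\\0\end{pmatrix},\quad e_1=\begin{pmatrix}c\\s\end{pmatrix},\quad e_2=\begin{pmatrix}0\\1\end{pmatrix},\quad e_3=\begin{pmatrix}-s\\c\end{pmatrix},\quad e_4=I_2 .
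\]
For a partial matrix $A$ on $W_4$, define $M_A(\tau)=[A_{ij}\otimes e_i^Te_j]_{i,j=0}^4$. The unspecified blocks play no role, since $e_0^Te_2=e_1^Te_3=0$.

\begin{proposition}\label{prop:wheel}
A partial matrix $A$ on $W_4$ is completable if and only if $M_A(\tau)\geq0$ for all $\tau\in\mathbb R$. This condition can be decided in polynomial time.
\end{proposition}

\begin{proof}
If $(V_i)$ realizes $A$, then $M_A(\tau)$ is the Gram matrix of the maps $V_i\otimes e_i$.

Suppose that $A$ is not completable. The completable partial matrices form a convex cone, which is closed because the diagonal entries are specified. By separation, there is $\Omega\geq0$ with $\Omega_{02}=0$ and $\Omega_{13}=0$ such that
\begin{equation}\label{eq:sep}
\sum_{i\simeq j}\tr(\Omega_{ij}^TA_{ij})<0 .
\end{equation}
Write $\Omega_{ij}=\Xi_i^T\Xi_j$, where $\Xi_i$ maps $\mathbb R^{n_i}$ into a Euclidean space $\mathcal H$. Since $\ran\Xi_0\perp\ran\Xi_2$ and $\ran\Xi_1\perp\ran\Xi_3$, there are symmetries (self-adjoint unitaries) $u,v$ of $\mathcal H$ with
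\begin{equation}\label{eq:sym}
u\Xi_0=\Xi_0,\qquad u\Xi_2=-\Xi_2,\qquad v\Xi_1=\Xi_1,\qquad v\Xi_3=-\Xi_3 .
\end{equation}
If $\xi$ is an eigenvector of $u+v$, then $\operatorname{span}\{\xi,u\xi\}$ is invariant under $u$ and $v$. Hence $\mathcal H$ is an orthogonal sum of irreducible subspaces of dimension at most two. Projecting the $\Xi_i$ onto these subspaces preserves \eqref{eq:sym} and writes the left side of \eqref{eq:sep} as a sum, one of whose terms is negative.

We may therefore assume that $\mathcal H$ is irreducible. If $\dim\mathcal H=1$, add a second dimension on which $u$ and $v$ have the opposite signs. Now $u$ and $v$ are reflections of a plane. In suitable orthonormal coordinates, and for suitable $\tau$, they fix $e_0$ and $e_1$ respectively. By \eqref{eq:sym} we can write $\Xi_i=e_i\Theta_i$ for $0\leq i\leq4$. Let $(\varepsilon_\alpha)$ denote the standard bases, and put $\zeta=\bigoplus_i\sum_\alpha\varepsilon_\alpha\otimes\Theta_i\varepsilon_\alpha$. The left side of \eqref{eq:sep} equals $\zeta^TM_A(\tau)\zeta$, so $M_A(\tau)$ is not positive semidefinite.

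For the last assertion, note that the entries of $N(\tau)=(1+\tau^2)M_A(\tau)$ are rational polynomials of degree at most two. Write $\det(\lambda I+N(\tau))=\sum_kf_k(\tau)\lambda^k$. Since $N(\tau)$ is symmetric, it is positive semidefinite if and only if $f_k(\tau)\geq0$ for every $k$. The polynomials $f_k$ can be computed in polynomial time by interpolation. Whether a rational polynomial in one variable is non-negative on $\mathbb R$ can be decided in polynomial time by real root isolation \cite[Chapter 10]{BPR}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Blowups of 2-chordal graphs are 2-chordal by Theorem \ref{thm:mc}, so we may assume that all $n_x=1$. We may also assume that the graph is connected. Tarjan's algorithm \cite{Tarjan} writes it, in polynomial time, as an iterated clique sum of induced subgraphs which have no separating clique. By Lemma \ref{lem:glue}, it suffices to treat each of these subgraphs $G'$ separately.

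The graph $G'$ is 2-chordal and is not a proper clique sum. By Theorem \ref{thm:mc}, it is an induced subgraph of some $W_4^{(n)}$. Its vertices therefore have at most five distinct closed neighbourhoods. By trying the boundedly many maps which are constant on vertices with the same closed neighbourhood, we find $\varphi:V(G')\to V(W_4)$ such that $x\simeq y$ if and only if $\varphi(x)\simeq\varphi(y)$. Grouping the indices by the fibres of $\varphi$ produces a partial matrix on $W_4$, and Proposition \ref{prop:wheel} applies.
\end{proof}

\section{Hardness of Riesz interpolation}\label{sec:riesz}

In this section we prove Theorem \ref{thm:C}. We first replace $\SDP$ by a problem which is both strict and homogeneous. The chain of $2\times2$ inequalities below is the familiar repeated squaring device, usually attributed to Khachiyan.

\begin{lemma}\label{lem:pos}
Given symmetric integer matrices $B_1,\dots,B_m$, it is $\SDP$-hard to decide whether some $W\geq0$ satisfies $\tr(B_iW)>0$ for all $i$.
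\end{lemma}

\begin{proof}
By Theorem \ref{thm:ramana}, it suffices to transform an inequality $A_0+\sum_i x_iA_i\geq0$ into matrices $B_j$ for which $W$ exists exactly when the inequality is infeasible. Let $K=q(L)$ be as in Theorem \ref{thm:radius}. Consider non-negative variables $x_i^\pm,t,y_0,\dots,y_K,w$ whose sum is $1$, subject to
\[
tA_0+\sum_i(x_i^+-x_i^-)A_i\geq0,\qquad y_0\geq\tfrac14,\qquad \begin{pmatrix}1&y_k\\y_k&y_{k+1}\end{pmatrix}\geq0\quad(k<K),\qquad t\geq y_K .
\]
Any solution has $t>0$, and so yields a solution $(x^+-x^-)/t$ of the original inequality. Conversely, suppose that $x$ solves the original inequality and $1+\|x\|_1\leq2^{2^K}$. Put $y_k=4^{-2^k}$ and $t=y_K$, and let $x^\pm$ be the positive and negative parts of $tx$. These numbers have sum at most $1$, and $w$ takes up the slack.

Now replace each constant by the corresponding multiple of the sum of the variables, take the direct sum of the constraints, and clear denominators. The system then asks whether some convex combination of certain integer matrices $C_j$ is positive semidefinite. By the minimax theorem,
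\[
\max_{\lambda_j\geq0,\ \sum\lambda_j=1}\ \lambda_{\min}\Big(\sum_j\lambda_jC_j\Big)=\min_{W\geq0,\ \tr W=1}\ \max_j\ \tr(C_jW).
\]
Hence the matrices $B_j=-C_j$ have the required property.
\end{proof}

The next lemma approximates a half-space near the origin by an order constraint.

\begin{lemma}\label{lem:half}
Let $v_1,\dots,v_k$ be non-zero integer vectors of the same length. Put $v=v_1\oplus\dots\oplus v_k$ and $\ell(Z)=\sum_jv_j^TZv_j$. For symmetric $Z$, consider the condition
\begin{equation}\label{eq:half}
I_k\otimes Z\geq-2\big(\|v\|^2I-vv^T\big).
\end{equation}
\begin{enumerate}
\item If \eqref{eq:half} holds, then $\ell(Z)\geq0$, with equality only if $Zv_j=0$ for all $j$.
\item If $\|Z\|\leq1$ and $\ell(Z)\geq\ell(Z^2)$, then \eqref{eq:half} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=I_k\otimes Z$ and $Q=D+2(\|v\|^2I-vv^T)$. Then $Qv=Dv$, while $v^TDv=\ell(Z)$ and $\|Dv\|^2=\ell(Z^2)$. This gives (1), since a positive semidefinite $Q$ with $v^TQv=0$ annihilates $v$. For (2), let $y=\alpha v+w$ with $w\perp v$. As $\|v\|\geq1$ and $\|D\|\leq1$,
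\[
y^TQy\geq\alpha^2\ell(Z)-2|\alpha|\,\|w\|\,\|Dv\|+\|w\|^2\geq\alpha^2\big(\ell(Z)-\ell(Z^2)\big)\geq0.\qedhere
\]
\end{proof}

We denote condition \eqref{eq:half} by $[\ell\geq0]$, and the same condition for $-Z$ by $[\ell\leq0]$. These conditions can be written down in polynomial time whenever $\ell(Z)=\tr(CZ)$ for a non-zero, diagonally dominant, symmetric integer matrix $C$ with non-negative diagonal. Indeed, such a $C$ is a non-negative integer combination of the matrices $\varepsilon_a\varepsilon_a^T$ and $(\varepsilon_a\pm\varepsilon_b)(\varepsilon_a\pm\varepsilon_b)^T$. The binary expansion writes each coefficient as a sum of logarithmically many squares.

\begin{proposition}\label{prop:kron}
Given a power of two $r$ and symmetric matrices $X,Y\in M_r(M_d(\mathbb Q))$, it is $\SDP$-hard to decide whether some symmetric $Z$ satisfies $X\leq I_r\otimes Z\leq Y$.
\end{proposition}

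\begin{proof}
Let $B_1,\dots,B_m\in M_n(\mathbb Z)$ be as in Lemma \ref{lem:pos}. Let $c\geq1$ be an integer which bounds the absolute row sums of every $B_i$. If the instance is positive, then by scaling and Theorem \ref{thm:radius} there is a matrix $W_0$ with
\[
W_0\geq0,\qquad\tr(B_iW_0)\geq1\quad(1\leq i\leq m),\qquad\tr W_0\leq R,
\]
where $R=2^{2^{p}}$ and $p$ is an explicit polynomial in the input length. Choose $N$ of polynomial size such that $\eta:=2^{-2^N}/20$ satisfies $53c^2R^2\eta\leq1$. The numbers $R$ and $\eta$ will not appear in the instance we construct.

The unknown $Z$ has size $d=n+2N+2$. Denote its leading $n\times n$ corner by $W$, and its remaining diagonal entries by $z,x_0,\dots,x_N,x_0',\dots,x_{N-1}'$. We impose the following conditions.
\begin{enumerate}
\item[(i)] $Z\geq X_0$, where $X_0$ is diagonal, with entries $0$ in the positions of $W$, $\frac1{40}$ in the position of $x_0$, and $-1$ elsewhere.
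\item[(ii)] $[x_k+x_k'\leq0]$ and $[x_k+x_k'+x_{k+1}\geq0]$ for $0\leq k<N$.
\item[(iii)] $[\tr W+z+x_N\leq0]$.
\item[(iv)] $[\tr((B_i+cI)W)+cz\geq0]$ for $1\leq i\leq m$.
\end{enumerate}
Take the direct sum of the lower bounds and the direct sum of the upper bounds, and pad them with copies of $Z\geq-I$ and $Z\leq I$. This gives a system $X\leq I_r\otimes Z\leq Y$ of polynomial size, with $r$ a power of two.

Suppose that $Z$ solves this system. By (i), we have $W\geq0$ and $x_0>0$. If $x_k>0$, then Lemma \ref{lem:half}(1) gives $x_k+x_k'<0$, and hence $x_{k+1}>0$. Thus $x_N>0$. By (iii) and (iv),
\[
\tr(B_iW)\geq-c(\tr W+z)\geq cx_N>0\qquad(1\leq i\leq m).
\]

Conversely, suppose that $W_0$ exists. Let $Z$ be block diagonal with
\[
x_k=2^{-2^k}/20,\qquad x_k'=-x_k-5x_k^2,\qquad W=4c\eta W_0,\qquad z=-\tr W-2\eta .
\]
Then $x_{k+1}=20x_k^2$, $x_k\leq\frac1{40}$ and $|x_k'|\leq2x_k$. Also $x_N=\eta$, $\tr W\leq4cR\eta$ and $|z|\leq6cR\eta$. In particular $\|Z\|\leq1$ and (i) holds. For the remaining conditions we verify the hypothesis of Lemma \ref{lem:half}(2), using $0\leq B_i+cI\leq 2cI$:
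\begin{align*}
-(x_k+x_k')=5x_k^2&\geq x_k^2+x_k'^2,\\
x_k+x_k'+x_{k+1}=15x_k^2&\geq x_k^2+x_k'^2+x_{k+1}^2,\\
-(\tr W+z+x_N)=\eta\geq53c^2R^2\eta^2&\geq\tr W^2+z^2+x_N^2,\\
\tr((B_i+cI)W)+cz\geq2c\eta\geq68c^3R^2\eta^2&\geq\tr((B_i+cI)W^2)+cz^2 .
\end{align*}
Hence $Z$ is a solution.
\end{proof}

To reduce the number of constraints, we pass to the dual problem. The following lemma is a finite-dimensional variant of Kavruk's description of interpolation in terms of free products \cite{Kavruk}. For the rest of this section, Hilbert spaces are complex and finite-dimensional.

\begin{lemma}\label{lem:dual}
For Hermitian $X,Y\in M_r(M_d(\mathbb C))$, the following are equivalent.
\begin{enumerate}
\item There is a Hermitian $Z$ with $X\leq I_r\otimes Z\leq Y$.
\item $\sum_{i,j}X_{ij}\otimes a_i^*a_j\leq\sum_{i,j}Y_{ij}\otimes b_i^*b_j$ for all operators $a_i,b_i$ on a Hilbert space with $\sum_ia_i^*a_i=\sum_ib_i^*b_i=1$.
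\item $\sum_{i,j}X_{ij}\otimes e_{ij}\leq\sum_{i,j}Y_{ij}\otimes f_{ij}$ for all unital systems of $r\times r$ matrix units $(e_{ij})$ and $(f_{ij})$ on a common Hilbert space.
\end{enumerate}
If $X$ and $Y$ are real, then $Z$ can be chosen real.
\end{lemma}

\begin{proof}
Assume (1). Compressing by the isometric columns $(a_i)$ and $(b_i)$ shows that $Z\otimes1$ lies between the two sides of (2). Taking $a_i=e_{1i}$ and $b_i=f_{1i}$ shows that (2) implies (3).

Suppose that (1) fails. The pairs $(X,Y)$ satisfying (1) form a convex cone, which is closed because the interpolants of a bounded sequence of pairs are bounded. By separation, there are $M,N\geq0$ with
\[
\sum_iM_{ii}=\sum_iN_{ii}\qquad\text{and}\qquad\tr(NY)<\tr(MX).
\]
Choose vectors $m_{i\alpha},n_{i\alpha}\in\mathcal K=\mathbb C^{rd}$ with $\ip{m_{j\beta}}{m_{i\alpha}}=M_{j\beta,i\alpha}$ and $\ip{n_{j\beta}}{n_{i\alpha}}=N_{j\beta,i\alpha}$. The families $\xi_\alpha=\bigoplus_im_{i\alpha}$ and $\xi'_\alpha=\bigoplus_in_{i\alpha}$ in $\mathbb C^r\otimes\mathcal K$ have the same Gram matrix. Hence some unitary $U$ satisfies $U\xi_\alpha=\xi_\alpha'$ for all $\alpha$. Put $e_{ij}=E_{ij}\otimes1$, $f_{ij}=U^*e_{ij}U$ and $\psi=\sum_\alpha\varepsilon_\alpha\otimes\xi_\alpha$. The quadratic forms of the two sides of (3) take the values $\tr(MX)$ and $\tr(NY)$ at $\psi$, so (3) fails.

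For the last assertion, replace $Z$ by its entrywise real part.
\end{proof}

Put $\omega=e^{2\pi i/3}$. The next proof makes effective the passage to $\mathbb Z_2*\mathbb Z_3$ which underlies \cite{Kavruk}. Its third step is a form of the linearization trick (see, for instance, \cite{HT}).

\begin{proposition}\label{prop:cyc}
Given rational matrices $P=P^T$, $A=A^T$ and $B$, it is $\SDP$-hard to decide whether some Hermitian $W$ satisfies
\begin{equation}\label{eq:cyc}
A,\,-A\ \leq\ W\ \leq\ P+\omega^jB+\omega^{-j}B^T\qquad(j=0,1,2).
\end{equation}
\end{proposition}

\begin{proof}
Let $X,Y$ and $r$ be as in Proposition \ref{prop:kron}.

\textit{Step 1: a polynomial in symmetries.} Let $(h_{ik})$ be the Sylvester--Hadamard matrix of order $r$. Given symmetries $u_1,\dots,u_r,v_1,\dots,v_r$, put
\[
a_i=\frac1r\sum_kh_{ik}\,u_iv_k .
\]
The columns of $h$ are orthogonal, so $\sum_ia_i^*a_i=\frac1r\sum_kv_k^2=1$. Moreover, every unital system of matrix units arises in this way. Indeed, take $v_k=\sum_jh_{jk}e_{jj}$, $u_1=1$, and $u_i=1-e_{11}-e_{ii}+e_{1i}+e_{i1}$ for $i>1$. Then $a_i=u_ie_{ii}=e_{1i}$.

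Define the $b_i$ in the same way from $2r$ further symmetries, and list all $N=4r$ symmetries as $s_1,\dots,s_N$. By Lemma \ref{lem:dual}, the interpolant $Z$ exists if and only if
\[
\Phi(s_1,\dots,s_N)=\sum_{i,j}Y_{ij}\otimes b_i^*b_j-\sum_{i,j}X_{ij}\otimes a_i^*a_j
\]
is positive semidefinite for every choice of symmetries. When expanded, $\Phi$ is a sum of at most $2r^4$ words of length four with rational matrix coefficients.

\textit{Step 2: two generators.} Call $(s,t)$ \textit{admissible} if $s$ and $t$ are unitaries with $s^2=t^3=1$. Put $g_a=(tst)^{a-1}$ and
\[
\Psi(s,t)=\Phi(g_1^{-1}sg_1,\dots,g_N^{-1}sg_N).
\]
If $\Phi$ is always positive semidefinite, then so is $\Psi$ on admissible pairs.

Conversely, let $s_1,\dots,s_N$ be symmetries on $\mathcal H$. Take copies $\mathcal H_{a,j}$ of $\mathcal H$, for $1\leq a\leq N$ and $j\in\mathbb Z_3$. On their direct sum, let $t$ move $\mathcal H_{a,j}$ identically onto $\mathcal H_{a,j+1}$. Let $s$ act as $s_a$ on $\mathcal H_{a,0}$, exchange $\mathcal H_{a,1}$ and $\mathcal H_{a+1,2}$ for $a<N$, and fix the two remaining copies. This pair is admissible, and $g_a$ moves $\mathcal H_{1,0}$ identically onto $\mathcal H_{a,0}$. Hence $g_a^{-1}sg_a$ restricts to $s_a$ on $\mathcal H_{1,0}$, so $\Psi(s,t)\geq0$ implies $\Phi(s_1,\dots,s_N)\geq0$.

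Using $t^{-1}=t^2$, write $\Psi=\sum_w\Psi_w\otimes w$. The sum runs over polynomially many non-empty words of length $O(N)$ in the letters $s$ and $t$.

\textit{Step 3: linearization.} Fix an admissible pair on $\mathcal H$, and put $D_w=-\frac12\Psi_w^T$. We suppress identity tensor factors. For $\psi\in\mathbb C^d\otimes\mathcal H$, self-adjointness of $\Psi$ gives
\begin{equation}\label{eq:lin}
\ip{\Psi\psi}{\psi}=\sum_w-2\re\ip{w\psi}{D_w\psi}=\sum_w\Big(\|w\psi-D_w\psi\|^2-\|\psi\|^2-\|D_w\psi\|^2\Big).
\end{equation}
Suppose that $w=\gamma_l\cdots\gamma_1$ with $\gamma_k\in\{s,t\}$. Set $\psi_0=\psi$ and $\psi_l=D_w\psi$. Then
\begin{equation}\label{eq:path}
\|w\psi-D_w\psi\|^2=\min_{\psi_1,\dots,\psi_{l-1}}\ l\sum_{k=1}^l\|\psi_k-\gamma_k\psi_{k-1}\|^2 .
\end{equation}
Indeed, the substitution $\varphi_k=\gamma_l\cdots\gamma_{k+1}\psi_k$ turns the sum into $\sum_k\|\varphi_k-\varphi_{k-1}\|^2$, with endpoints $w\psi$ and $D_w\psi$. This is smallest for equally spaced points on the segment between them.

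Introduce separate auxiliary vectors for each word, and substitute the sums from \eqref{eq:path} into \eqref{eq:lin}. Since
\[
\|\psi_k-\gamma_k\psi_{k-1}\|^2=\|\psi_k\|^2+\|\psi_{k-1}\|^2-2\re\ip{\gamma_k\psi_{k-1}}{\psi_k},
\]
the result is the quadratic form, in $\psi$ and the auxiliary vectors, of an operator
\[
L(s,t)=P\otimes1+A\otimes s+B\otimes t+B^T\otimes t^* .
\]
Here $P=P^T$, $A=A^T$ and $B$ are rational, independent of $(s,t)$, and computable in polynomial time. Minimizing over the auxiliary vectors recovers \eqref{eq:lin}. Thus $L(s,t)\geq0$ if and only if $\Psi(s,t)\geq0$.

\textit{Step 4: return to interpolation.} Write $s=e_+-e_-$ and $t=\sum_j\omega^jf_j$ in terms of spectral projections, and put $Y_j=P+\omega^jB+\omega^{-j}B^T$. Then
\[
L(s,t)=\sum_jY_j\otimes f_j+A\otimes(e_+-e_-).
\]
Apply Lemma \ref{lem:dual} to $\diag(-A,A,A)$ and $\diag(Y_0,Y_1,Y_2)$. If \eqref{eq:cyc} is solvable, then condition (2) with $a=(e_+,e_-,0)$ and $b=(f_0,f_1,f_2)$ gives $L(s,t)\geq0$. If $L(s,t)\geq0$ for all admissible pairs, then condition (3) holds, so \eqref{eq:cyc} is solvable. Together with Steps 1--3, this shows that \eqref{eq:cyc} is solvable exactly when $Z$ exists.
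\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The problem is a special case of $\SDP$. For hardness, it remains to make the data in \eqref{eq:cyc} real. Identify $\mathbb C^n$ with $\mathbb R^{2n}$ by writing $z=x+\omega y$. If $H$ is Hermitian with entries in $\mathbb Q(\omega)$, then $z\mapsto z^*Hz$ is a real quadratic form with rational coefficients. Replace the five bounds in \eqref{eq:cyc} by the matrices of these forms. A Hermitian interpolant gives a real one. Conversely, if a real quadratic form $Q$ interpolates, then so does the average of $Q(e^{i\theta}z)$ over $\theta$, and this average is a Hermitian form.
\end{proof}

\section{Hardness for non-2-chordal graphs}\label{sec:wild}

We now transfer hardness from interpolation to the forbidden subgraphs. The partial matrices for $K_{2,3}$ and $2K_1+P_4$ are those of \cite[Section 5]{DR}, modified to avoid square roots. The cyclic averaging for $K_{2,2,2}$ and the models for the other graphs are adapted from \cite[Section 6]{DR}.

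For symmetric $X,Y$ and a square matrix $U$ of the same size, put
\[
\Gamma(X,Y)=\begin{pmatrix}X-Y&X+Y\\X+Y&X-Y\end{pmatrix},\qquad\widetilde U=\begin{pmatrix}0&U\\U^T&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:interval}
If $\widetilde U\geq\Gamma(X,Y)$, then $W=\frac14(U+U^T)$ satisfies $X\leq W\leq Y$. If $X\leq W\leq Y$, then $U=2W$ satisfies $\widetilde U\geq\Gamma(X,Y)$.
\end{lemma}

\begin{proof}
Let $W=\frac14(U+U^T)$. The quadratic form of $\widetilde U-\Gamma(X,Y)$ equals $4\xi^T(W-X)\xi$ at $(\xi,\xi)$, and equals $4\xi^T(Y-W)\xi$ at $(\xi,-\xi)$. When $U$ is symmetric, there are no cross terms between these two subspaces.
\end{proof}

\begin{theorem}\label{thm:two}
The problems $\Comp(K_{2,3})$ and $\Comp(2K_1+P_4)$ are $\SDP$-hard.
\end{theorem}

\begin{proof}
Take an $n\times n$ instance of the problem in Theorem \ref{thm:C}. Put $X_3=X_2$ and $G_j=\Gamma(X_j,Y_j)$ for $j=1,2,3$. By Lemma \ref{lem:interval}, the instance is positive if and only if some $U$ satisfies $\widetilde U\geq G_j$ for $j=1,2,3$. Choose an integer $\rho>4\max_j\|G_j\|$ of polynomial length.

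In both graphs, let $v,w$ be the two non-adjacent vertices which are joined to all the others, and number the others consecutively. We take $n_v=n_w=n$ and $n_j=2n$, and set
\[
A_{vv}=A_{ww}=\rho I,\qquad\begin{pmatrix}A_{vj}\\A_{wj}\end{pmatrix}=F_j,\qquad A_{jj}=F_j,
\]
for positive definite matrices $F_j$ specified below. Let $U$ denote the unspecified $(v,w)$ block.

For $K_{2,3}$, take $F_j=\rho I+G_j$. By Schur complements, the principal submatrix on $\{v,w,j\}$ is positive semidefinite if and only if $\rho I+\widetilde U\geq F_j$, that is, $\widetilde U\geq G_j$. If this holds for $j=1,2,3$, then Lemma \ref{lem:glue} supplies the remaining blocks.

For $2K_1+P_4$, put $A_{j,j+1}=0$ along the path, and take
\[
F_1=\tfrac\rho2I+G_1,\qquad F_2=\tfrac\rho2I,\qquad F_3=\tfrac\rho2I+G_2,\qquad F_4=\tfrac\rho2I+G_3-G_2 .
\]
Then $F_j+F_{j+1}=\rho I+G_j$ for $j=1,2,3$. The principal submatrix on $\{v,w,j,j+1\}$ is therefore positive semidefinite if and only if $\widetilde U\geq G_j$. Two applications of Lemma \ref{lem:glue} again supply the remaining blocks.

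In both cases, the partial matrix is completable exactly when the interpolant exists.
\end{proof}

\begin{theorem}\label{thm:oct}
The problem $\Comp(K_{2,2,2})$ is $\SDP$-hard.
\end{theorem}

\begin{proof}
Let $P,A,B$ be as in Proposition \ref{prop:cyc}. Let $T\in M_3$ be the cyclic shift and let $J\in M_3$ be the matrix of ones. Define rational symmetric matrices
\[
X=(\tfrac23J-I)\otimes A,\qquad Y=I\otimes P+T\otimes B+T^T\otimes B^T .
\]
After the Fourier transform on $\mathbb C^3$, the diagonal blocks of $X$ are $A,-A,-A$, and those of $Y$ are the three upper bounds in \eqref{eq:cyc}. Hence \eqref{eq:cyc} is equivalent to $X\leq I_3\otimes W\leq Y$, and $W$ may be taken real. Both $X$ and $Y$ commute with $T\otimes I$. Averaging over the powers of $T\otimes I$ shows that such a $W$ exists if and only if some block diagonal matrix $\diag(W_1,W_2,W_3)$ lies between $X$ and $Y$.

Regard $-\Gamma(X,Y)$ as a $6\times6$ block matrix, and erase its $(i,i+3)$ and $(i+3,i)$ blocks for $i=1,2,3$. This is a partial matrix on $K_{2,2,2}$. The symmetric matrices extending it are the matrices $\widetilde U-\Gamma(X,Y)$ with $U$ block diagonal. By Lemma \ref{lem:interval}, it is completable exactly when \eqref{eq:cyc} is solvable.
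\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Every $\Comp(G)$ reduces to $\SDP$. By Theorems \ref{thm:two} and \ref{thm:oct} and Proposition \ref{prop:model}, it remains to find a model of $2K_1+P_4$ in each of $C_n$ (for $n\geq5$), $\overline{C_6}$ and $\overline{P_6}$. Label $C_n$, $C_6$ and $P_6$ consecutively, starting from $1$, and take the following sets.
\[
\begin{array}{c|cccccc}
&B_v&B_w&B_1&B_2&B_3&B_4\\\hline
C_n&\{5,\dots,n\}&\{2,3\}&\{1\}&\{1,2\}&\{3,4\}&\{4\}\\
\overline{C_6},\ \overline{P_6}&\{5\}&\{6\}&\{2\}&\{2,4\}&\{1,3\}&\{3\}
\end{array}
\]
In each row the sets are connected. The only pairs which do not touch are $(B_v,B_w)$, $(B_1,B_3)$, $(B_1,B_4)$ and $(B_2,B_4)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $G$ is 2-chordal, apply Theorem \ref{thm:B}. Otherwise $G$ has an induced subgraph $F\in\mathcal F$. By Theorem \ref{thm:D} and Proposition \ref{prop:model}, each problem in the list
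\[
\SDP,\quad\Comp(F),\quad\Comp(G),\quad\Comp,\quad\SDP
\]
reduces to the next.
\end{proof}

\section{Distances, the Lov\'asz number and maximum cuts}\label{sec:apps}

We conclude by showing that $\Comp$ remains hard when the diagonal entries equal $1$ and all other specified entries equal $-\frac12$. A \textit{vector colouring} of a graph will mean an assignment of unit vectors to its vertices such that adjacent vectors have inner product exactly $-\frac12$. Note that three unit vectors have pairwise inner products $-\frac12$ if and only if their sum is zero.

A \textit{$c$-gadget} is a graph with two distinguished vertices, its \textit{terminals}, which has the following properties: its edges can be partitioned into triangles, it has a vector colouring, and in every vector colouring the terminals have inner product $c$.

Let $a$ be a scalar partial matrix with unit diagonal, and suppose that an $a_{xy}$-gadget is given for each edge $xy$. Form a graph $H(a)$ by replacing each edge $xy$ with its own copy of that gadget, with terminals $x$ and $y$. The edges of $H(a)$ can be partitioned into triangles. Every vector colouring of $H(a)$ restricts to a realization of $a$. Conversely, by Lemma \ref{lem:glue}, every realization of $a$ extends to a vector colouring of $H(a)$ in a larger space.

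\begin{lemma}\label{lem:gadget}
For each $c\in[-\frac12,\frac12]$ with $2^kc\in\mathbb Z$, where $k\geq1$, one can construct a $c$-gadget with $O(k)$ vertices in time polynomial in $k$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the graph whose vertices are the ordered pairs $ij$ of distinct elements of $\{1,\dots,5\}$, with an edge between $ij$ and $jl$ whenever $i,j,l$ are distinct. The triangles $\{ij,jl,li\}$ partition its edges, and the vectors $(\varepsilon_i-\varepsilon_j)/\sqrt2$ form a vector colouring.

Let $(r_{ij})$ be any vector colouring of $\Lambda$. Then $r_{ij}+r_{jl}+r_{li}=0$, so the vectors $\sigma_{ij}=r_{ij}+r_{ji}$ satisfy $\sigma_{ij}+\sigma_{jl}+\sigma_{li}=0$. For distinct $i,j,l,m$, add the relations for $\{i,j,l\}$ and $\{i,j,m\}$, and subtract those for $\{i,l,m\}$ and $\{j,l,m\}$. This gives $\sigma_{ij}=\sigma_{lm}$. The disjointness graph on the two-element subsets of a five-element set is connected. Hence all the $\sigma_{ij}$ are equal, and so they vanish. It follows that
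\[
\ip{r_{12}}{r_{23}}=-\tfrac12,\qquad\ip{r_{12}}{r_{32}}=\tfrac12,\qquad\ip{r_{12}}{r_{34}}=\ip{r_{12}}{r_{32}+r_{24}}=0 .
\]
Thus $\Lambda$, with suitable terminals, is a $c$-gadget for $c\in\{0,\pm\frac12\}$.

For any other $c$, put $b=\frac12\operatorname{sign}(c)$ and $c'=2c-b$. Then $|c'|\leq\frac12$ and $2^{k-1}c'\in\mathbb Z$. Let $a$ be the partial matrix which describes unit vectors $u,v,y_1,\dots,y_4$ with
\[
\ip{y_i}{y_j}=0\quad(i\neq j),\qquad\ip{v}{y_i}=\tfrac12,\qquad\big(\ip{u}{y_i}\big)_{i=1}^4=(c',b,0,0).
\]
It is completable, since $c'^2+b^2\leq1$. In every realization $v=\frac12\sum_iy_i$, so that $\ip uv=\frac12(c'+b)=c$. Hence $H(a)$, with terminals $u$ and $v$, is a $c$-gadget. It is built from one $c'$-gadget and thirteen copies of $\Lambda$, and the result follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By \cite[Theorem 3]{Lovasz}, $\vartheta(\overline H)$ is the minimum of $\lambda_{\max}(M)$ over the symmetric matrices $M$ with $M_{xy}=1$ whenever $x\simeq y$ in $H$. Considering $\frac12(3I-M)$, we see that $\vartheta(\overline H)\leq3$ if and only if $H$ has a vector colouring. All three problems therefore impose linear conditions on a Gram matrix, and so reduce to $\SDP$.

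For hardness we reduce from $\Comp$. Let $(a_{xy})$ be an instance. We may assume that its entries are integers and that $a_{xx}\geq0$ for all $x$. For (1), use the standard correspondence: add a vertex $o$ adjacent to all the others, and put $d_{ox}=a_{xx}$ and $d_{xy}=a_{xx}+a_{yy}-2a_{xy}$. Points $p_x$ have these squared distances exactly when the vectors $p_x-p_o$ realize $a$.

For (2) and (3), choose $k\geq1$ of polynomial size with $|a_{xy}|\leq2^{k-1}$ for all specified entries. Replace each vertex $x$ by a clique $\{x_1,x_2,x_3\}$. Define a partial matrix $a'$ with unit diagonal by
\[
a'_{x_ix_j}=-\tfrac12+3\cdot2^{-k-1}a_{xx}\quad(i\neq j),\qquad a'_{x_iy_j}=2^{-k}a_{xy}\quad(xy\text{ an edge}).
\]
If $(u_{x,i})$ realizes $a'$, then the vectors $\frac13 2^{k/2}\sum_iu_{x,i}$ realize $a$. Conversely, if $(V_x)$ realizes $a$, then $a'$ is realized by
\[
u_{x,i}=2^{-k/2}V_x+(1-2^{-k}a_{xx})^{1/2}\,w_{x,i},
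\]
where $w_{x,1},w_{x,2},w_{x,3}$ are unit vectors with sum zero in a new orthogonal plane for each $x$.

The specified off-diagonal entries of $a'$ are dyadic rationals in $[-\frac12,\frac12]$. By Lemma \ref{lem:gadget}, we can construct $H=H(a')$ in polynomial time. This graph has a vector colouring if and only if $a$ is completable, which proves (2).

Finally, the $m$ edges of $H$ are partitioned into $m/3$ triangles. For unit vectors $v_x$, a triangle $\{x,y,z\}$ contributes $\frac94-\frac14\|v_x+v_y+v_z\|^2$ to the sum in (3). The sum is therefore at most $\frac34m$, with equality exactly for vector colourings. This proves (3).
\end{proof}

\end{document}
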